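\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
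\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Uniformly probabilistically nilpotent Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of a semisimple quasitriangular Hopf algebra $H$ whose $m$-th iterated commutator is trivial with probability at least $\ep.$ After factoring out a normal left coideal subalgebra of bounded dimension, its category of modules is the equivariantization of a nilpotent category of bounded class by a group of bounded order. All bounds depend on $m$ and $\ep$ only, and the converse holds. This yields a zero--one law for families of quasitriangular Hopf algebras. The results hold for all pseudo-unitary braided fusion categories, and they fail for general semisimple Hopf algebras.
\end{abstract}
\maketitle

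\section*{Introduction}
A basic principle of probabilistic group theory is that a law which holds with positive probability forces algebraic structure. This paper establishes that principle for nilpotency of quasitriangular Hopf algebras.

Let $H$ be a semisimple Hopf algebra with idempotent integral $\Lambda$ and regular character $\lambda.$ Cohen and Westreich \cite{cw} used the commutator $\{a,b\}=\sum a_1b_1Sa_2Sb_2$ to define central elements
$$\gamma_0=\Lambda,\qquad \gamma_{m}=\{\gamma_{m-1},\Lambda\}.$$
For quasitriangular $H$ they showed that $\gamma_m$ is a probability distribution on the conjugacy classes. The weight of the trivial class is
$$\Prob(\gamma_m=1)=\frac{\langle\lambda,\gamma_m\rangle}{\dim H}.$$
They proved that this number equals $1$ exactly when $H$ is nilpotent of index at most $m,$ and that it always tends to $1$ as $m\to\infty.$ They called the latter property {\it probabilistic nilpotency}. Since every quasitriangular $H$ has it, it cannot distinguish one $H$ from another. The structural question is what follows from a lower bound on $\Prob(\gamma_m=1)$ for a given $m.$

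For a group algebra this is the probability that $[x_0,\dots,x_m]=1.$ The case $m=1$ is a theorem of P.~M.~Neumann \cite{ne}. Shalev \cite{sh} treated every $m$ for groups with a bounded number of generators, and Eberhard and Shumyatsky \cite{es} treated $m=2$ for all finite groups. The question for general $m$ was raised in \cite{sh,mtvv} and left open in \cite{es}. For Hopf algebras, the elements $\gamma_m$ were recently studied as a source of gauge invariants \cite{wl}, but we know of no earlier structure theorem of this kind.

Here we answer the question for all $m$ and all quasitriangular $H.$ We work over $\mathbb C.$ Given $m\ge0$ and $0<\ep\le1,$ the word {\it bounded} means bounded by a function of $m$ and $\ep.$ The contents of the sections are as follows.

\bigskip In \S1 we express $\Prob(\gamma_m=1)$ through a random walk on the irreducible modules. This defines a number $P_m(\cC)$ for every fusion category $\cC.$ For pseudo-unitary braided categories we show that it does not decrease on passing to subcategories or to images under tensor functors.

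\bigskip In \S2 we prove the facts we need about finite groups and their modules.

\bigskip In \S3 we deal with the part of a braided category which does not come from a group. No classification of its simple factors is available to us, so we control them by a finiteness result (see Definition \ref{as} for the terminology):

\medskip\noindent{\bf Theorem \ref{small}}: In an almost simple category, the number of simple objects of dimension at most $C$ is bounded in terms of $C$ alone.

\bigskip In \S4 we combine these results. Write $H/\!/N$ for the Hopf quotient by a normal left coideal subalgebra $N.$ Our main result is:

\medskip\noindent{\bf Theorem \ref{main}}: Let $H$ be a semisimple quasitriangular Hopf algebra with $\Prob(\gamma_m=1)\ge\ep.$ Then $H$ has a normal left coideal subalgebra $N$ such that
$$\Rep(H/\!/N)\simeq\cM^\Gamma,$$
where $\cM$ is a nilpotent braided fusion category and $\Gamma$ is a finite group acting on it. The dimension of $N,$ the order of $\Gamma$ and the nilpotency class of $\cM$ are bounded in terms of $m$ and $\ep.$

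\medskip The converse is Proposition \ref{converse}. Together they tell exactly when the convergence found in \cite{cw} is uniform:

\medskip\noindent{\bf Theorem \ref{zeroone}}: For every nonempty family $\mathfrak H$ of semisimple quasitriangular Hopf algebras,
$$\lim_{m\to\infty}\ \inf_{H\in\mathfrak H}\Prob(\gamma_m=1)\in\{0,1\}.$$
The limit is $1$ if and only if, for some $n,$ all members of $\mathfrak H$ are $n$-virtually nilpotent. In that case the convergence is exponential.

\medskip Here {\it $n$-virtually nilpotent} means that the conclusion of Theorem \ref{main} holds with all three quantities at most $n.$ Quasitriangularity cannot be dropped: Example \ref{half} gives semisimple Hopf algebras for which the limit is $\frac12.$ We make no attempt to optimize the bounds. In particular our bound on the class involves $\ep,$ whereas in the cases covered by \cite{ne,sh,es} it does not.

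\section{The commutator walk}
We refer to \cite{egno,eno} for fusion categories. A subcategory always means a fusion subcategory. Let $d_X$ be the Frobenius--Perron dimension of $X,$ and set
$$R_\cC=\sum d_XX,\qquad |\cC|=\sum d_X^2,$$
where $X$ runs over the simple objects of $\cC.$ Thus $XR_\cC=d_XR_\cC$ in the complexified Grothendieck ring. The {\it index} of $\cD\subseteq\cC$ is $|\cC|/|\cD|.$ A tensor functor $F:\cC\to\cD$ is {\it dominant} if every simple object of $\cD$ occurs in some $F(X).$ In that case \cite[\S8]{eno}
\begin{equation}\label{reg}F(R_\cC)/|\cC|=R_\cD/|\cD|.\end{equation}

By a {\it braided category} we always mean a pseudo-unitary braided fusion category, with the spherical structure whose dimensions are the $d_X.$ This class is closed under subcategories, Drinfeld centers and braided (de-)equivariantization. It contains $\Rep H$ for every semisimple quasitriangular $H$ \cite[Prop.~8.24]{eno}.

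Let $\cC_{ad}$ be the subcategory generated by all $X\ot X^*$ with $X$ simple. It is the trivial component of the universal grading of $\cC.$ Set $\cC^{(0)}=\cC$ and $\cC^{(j+1)}=(\cC^{(j)})_{ad},$ and let $\cC^{(\infty)}$ be the last term of this series. Following \cite{gn}, $\cC$ is {\it nilpotent of class at most $c$} if $\cC^{(c)}=\Vect.$ For $\Rep H$ this agrees with nilpotency of $H$ \cite[\S1]{cw}.

A {\it random constituent} of a nonzero object $V$ is a simple object $Y$ chosen with probability $[V:Y]d_Y/d_V.$ This probabilistic reading of fusion rules is standard, see e.g.\ \cite{zz}.

\begin{definition}
The {\bf commutator walk} of a fusion category $\cC$ is the Markov chain $X_0,X_1,\dots$ on its simple objects in which $X_0=X$ with probability $d_X^2/|\cC|,$ and $X_{j+1}$ is a random constituent of $X_j\ot X_j^*.$ We set
$$P_m(\cC)=\Prob(X_m=\one).$$
\end{definition}

The state $\one$ is absorbing, so $P_m$ is non-decreasing in $m.$ Define linear functionals $\varphi_m$ on the Grothendieck ring by
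\begin{equation}\label{phi}\varphi_0(X)=[X:\one],\qquad \varphi_{m+1}(X)=\frac{\varphi_m(XX^*)}{d_X}\qquad(X\text{ simple}).\end{equation}
By induction $\varphi_m(X)/d_X=\Prob(X_m=\one\mid X_0=X).$ Hence
$$P_m(\cC)=\varphi_m(R_\cC)/|\cC|.$$
By \cite[\S2]{cw}, the values of the characters of $H$ on $\gamma_m$ obey the recursion \eqref{phi}. Therefore
\begin{equation}\label{same}P_m(\Rep H)=\Prob(\gamma_m=1).\end{equation}
The commutator matrix of \cite{cw} is $A_{XY}=[X\ot X^*:Y]/d_Y.$ It is conjugate to the transition matrix $(A_{XY}d_Y^2/d_X^2)$ of the walk.

The next lemma is the categorical form of \cite[Prop.~3.6]{cw}.

\begin{lemma}\label{convex}
If $\cC$ is a braided category, then $\varphi_m$ is a convex combination of ring homomorphisms $\mu$ satisfying $\mu(X^*)=\overline{\mu(X)}.$ In particular, for all objects $V,W,$
\begin{equation}\label{cs}\varphi_m(VW^*)^2\le\varphi_m(VV^*)\,\varphi_m(WW^*).\end{equation}
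\end{lemma}
\begin{proof}
Embed $\cC$ in its Drinfeld center $\mathcal Z.$ This is a modular category; let $(s_{XY})$ be its $S$-matrix, with $s_{X\one}=d_X.$ Each simple $Y\in\mathcal Z$ gives a homomorphism $\mu_Y(X)=s_{XY}/d_Y$ of the required kind. By orthogonality, $\varphi_0=\sum_Y\frac{d_Y^2}{|\mathcal Z|}\mu_Y.$ For simple $X,$ multiplicativity of $\mu_X$ gives
$$\frac{\mu_Y(XX^*)}{d_X}=\frac{s_{XY}s_{XY^*}}{d_Xd_Y^2}=\sum_Z[Y\ot Y^*:Z]\frac{d_Z}{d_Y^2}\,\mu_Z(X).$$
The coefficients are non-negative, independent of $X$ and of sum $1.$ The first claim follows by induction, and \eqref{cs} is the Cauchy--Schwarz inequality.
\end{proof}

\begin{proposition}\label{mono}
Let $\cC$ and $\cD$ be braided categories. Then $P_m(\cC)\le P_m(\cD)$ in each of the following cases:

\smallskip\noindent{\rm(i)} $\cD$ is a subcategory of $\cC.$

\smallskip\noindent{\rm(ii)} There is a dominant tensor functor $F:\cC\to\cD.$
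\end{proposition}
\begin{proof}
(i) Let $\mu$ be a ring homomorphism. Since $XR_\cD=d_XR_\cD$ for $X\in\cD,$ the number $\mu(R_\cD)/|\cD|$ is $1$ if $\mu$ is the dimension function on $\cD,$ and $0$ otherwise. The same holds for $\cC,$ so $\mu(R_\cC)/|\cC|\le\mu(R_\cD)/|\cD|.$ The functional $\varphi_m$ of $\cC$ restricts to that of $\cD,$ so Lemma \ref{convex} gives the result.

(ii) Let $\psi_m$ be the functionals \eqref{phi} of $\cD.$ By \eqref{reg} it is enough to show that $\varphi_m(X)\le\psi_m(FX)$ for simple $X.$ This is clear for $m=0.$ Assume it for $m,$ and write $FX=\bigoplus_iY_i$ with $Y_i$ simple. By \eqref{cs} and Cauchy--Schwarz,
\begin{align*}
d_X\varphi_{m+1}(X)&\le\sum_{i,j}\psi_m(Y_iY_j^*)\le\Big(\sum_i\sqrt{d_{Y_i}\psi_{m+1}(Y_i)}\Big)^2\\
&\le d_X\psi_{m+1}(FX).\qedhere
\end{align*}
\end{proof}

Let a finite group $G$ act on a finite abelian group $U.$ For $x_1,\dots,x_m\in G$ put $\phi=(x_m-1)\cdots(x_1-1)\in\mathbb ZG.$ With $u\in U$ and the $x_i$ uniform and independent, set
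$$Q_m(G,U)=\Prob(\phi u=0)=\mathbb E\,\frac1{|\phi U|}.$$
The last expression shows that $Q_m$ does not decrease when $U$ is replaced by a subquotient module. It also shows that $Q_m$ is unchanged when $U$ is replaced by its character group.

If $G$ acts on a fusion category $\cN,$ then $\cN^G$ denotes the equivariantization. The forgetful functor $F:\cN^G\to\cN$ is dominant. It sends each simple object to a multiple of the sum of one $G$-orbit of simple objects.

\begin{lemma}\label{degree}
Let $G$ act on a fusion category $\cN$ whose universal grading group $U$ is abelian. Then $P_m(\cN^G)\le Q_m(G,U).$
\end{lemma}
\begin{proof}
Let $u_j$ be the degree of a random constituent of $FX_j.$ All components of $\cN$ have the same dimension, so $u_0$ is uniform by \eqref{reg}. Given $X_j,$ the element $u_j$ is uniform on one $G$-orbit. Moreover $u_{j+1}$ is distributed as the degree of a random constituent of $FX_j\ot FX_j^*,$ that is, as the difference of two independent uniform elements of this orbit. So $u_{j+1}$ has the law of $(x-1)u_j,$ with $x\in G$ uniform and independent of $u_j.$ Finally, $X_m=\one$ forces $u_m=0.$
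\end{proof}

\section{Iterated commutators in finite groups}
For a finite group $G$ write $P_m(G)=P_m(\Rep G).$ By \eqref{same} this is the probability that $[x_0,\dots,x_m]=1.$ By Proposition \ref{mono} it does not decrease on passing to subgroups or quotients. If $M$ is an abelian normal subgroup, then $\Rep G=(\Rep M)^{G/M}.$ So Lemma \ref{degree} gives
\begin{equation}\label{sec}Q_m(B,M')\ge P_m(G)\end{equation}
whenever $B\le G,$ $M$ is an abelian quotient of two normal subgroups of $G,$ and $M'$ is a $B$-subquotient of $M.$

For the rest of the paper put $\delta=2^{-m-1},$ and let $r$ be the least integer with
\begin{equation}\label{r}(1-\delta)^r<\ep/2.\end{equation}
We say that a group acts on a module {\it with length at most $l$} if the $l$-th power of its augmentation ideal kills the module. We need three elementary facts.

\medskip\noindent(a) {\it If $G$ is not nilpotent of class at most $m,$ then $P_m(G)\le1-\delta.$} Indeed, $x_0$ lies outside the term $Z_m$ of the upper central series with probability at least $\frac12.$ If $y\notin Z_j,$ then $[y,x]\notin Z_{j-1}$ for at least half of all $x.$

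\medskip\noindent(b) {\it A nilpotent group of bounded exponent with no elementary abelian subgroup of rank $r$ has bounded order.} Indeed, a maximal abelian normal subgroup has bounded order and is its own centralizer.

\medskip\noindent(c) Let $B$ be elementary abelian of order $p^r.$ For a subgroup $K$ of index $p$ put $f_K=p\sum_{y\in K}y-\sum_{y\in B}y.$ The elements $p^{-r}f_K$ are the nontrivial primitive idempotents of $\mathbb QB.$ Hence
\begin{equation}\label{fk1}p^r(x-1)=\sum_{K\not\ni x}(x-1)f_K\qquad(x\in B).\end{equation}
If $x\notin K,$ then $(1+x+\dots+x^{p-1})f_K=0,$ so $pf_K\in(x-1)f_K\mathbb ZB.$ Therefore
\begin{equation}\label{fk2}x_1,\dots,x_m\notin K\ \Longrightarrow\ p^mf_K\in\phi\,\mathbb ZB.\end{equation}
Any family of such subgroups with trivial intersection contains members $K_1,\dots,K_r$ with $B\cong\prod B/K_i.$ We call these {\it independent}.

\medskip The first step of the next proof iterates the opening observation of \cite{ne}. The use of Hall's criterion follows \cite{es}.

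\begin{proposition}\label{group}
If $P_m(G)\ge\ep,$ then $G$ has a normal nilpotent subgroup of bounded index and bounded class.
\end{proposition}
\begin{proof}
We may always pass to normal cores, so normality need not be checked.

\medskip{\it Step 1. There is a normal subgroup $V$ of class at most $m$ such that $G/V$ embeds in a direct product of groups of bounded order.}

For $m=0$ we have $|G|\le1/\ep,$ and we take $V=1.$ For $m>0$ let $W$ be the intersection of all subgroups of index at most $2/\ep.$ Then $G/W$ embeds in a product of symmetric groups of bounded degree. Put $y=[x_0,\dots,x_{m-1}].$ The expectation of $1/[G:C_G(y)]$ is $P_m(G).$ So with probability at least $\ep/2$ this index is at most $2/\ep,$ and then $y\in C_G(W).$ Thus $P_{m-1}(G/C_G(W))\ge\ep/2.$ Let $V_1/C_G(W)$ be the subgroup given by induction. Then $V=V_1\cap W$ is as required, since its commutators of weight $m$ centralize $W.$

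It follows that $G/V$ has bounded exponent, that its nilpotent subgroups have bounded class, and that its simple sections have bounded order.

\medskip{\it Step 2. Reduction to $p$-groups.}

Modulo the solvable radical, the socle of $G$ is a product of non-abelian simple groups. They have bounded order by Step 1, and there are fewer than $r$ of them by (a). This socle has trivial centralizer, so the radical has bounded index. We may thus assume that $G$ is solvable.

Let $G_1=G/\Fit(G),$ where $\Fit$ denotes the Fitting subgroup. Then $G_1$ has bounded exponent. By Gasch\"utz's theorem, $\Fit(G)/\Phi(G)$ is a faithful completely reducible $G_1$-module \cite[III.4]{hu}. Suppose that $\Fit(G_1)$ contains an elementary abelian group $B$ of order $p^r.$ Since $B\le O_p(G_1),$ it acts trivially on the $p$-part of this module, and hence faithfully on the $p'$-part $M.$ By \eqref{fk1} there are independent $K_1,\dots,K_r$ for which the direct summands $f_{K_i}M$ are nonzero. For each $i$ consider the event that $x_1,\dots,x_m\notin K_i$ and that $u\in M$ has a nonzero component in $f_{K_i}M.$ These $r$ events are independent and each has probability at least $\delta.$ By \eqref{fk2} each of them implies $\phi u\ne0.$ So $Q_m(B,M)<\ep,$ contradicting \eqref{sec}.

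By (b), $\Fit(G_1)$ has bounded order. It contains its centralizer, so $G_1$ has bounded order, and we may assume that $G$ is nilpotent. By (a), fewer than $r$ of its Sylow subgroups have class greater than $m.$ So we may assume that $G$ is a $p$-group.

Apply Step 1 to this $p$-group. From now on put $\bar G=G/V$ and $M=V/[V,V].$ The group $\bar G$ has bounded exponent and bounded class.

\medskip{\it Step 3. For some bounded $t,$ the centralizer of $p^tM$ has bounded index in $\bar G.$}

By (b) there is a bounded $b$ such that every section of $\bar G$ of order at least $b$ contains an elementary abelian subgroup of rank $r.$ The subgroups of $\bar G$ with $b$ generators have order at most some bounded $b'.$ Choose a bounded $L$ with $2^{L-r-m}\ge2/\ep,$ and put $t=Lb'.$

Suppose that the centralizer of $p^tM$ has index at least $b.$ Let $D$ be generated by representatives of $b$ distinct cosets. The subgroups $C_D(p^{jL}M),\ 0\le j\le b',$ increase with $j.$ Since $|D|\le b',$ two consecutive ones coincide, say those for $j$ and $j+1.$ Put $M'=p^{jL}M.$ The group $D/C_D(M')$ has order at least $b,$ so it contains an elementary abelian $B$ of rank $r.$ This $B$ acts on $M'$ and is faithful on $p^LM'.$

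By \eqref{fk1} there are independent $K_1,\dots,K_r$ with $p^{L-r}f_{K_i}M'\ne0.$ With probability at least $1-(1-\delta)^r,$ some $K_i$ contains none of $x_1,\dots,x_m.$ In that case $\phi M'\supseteq p^mf_{K_i}M'$ by \eqref{fk2}. So $\phi M'$ is not killed by $p^{L-r-m},$ and $|\phi M'|\ge2/\ep.$ Thus $Q_m(B,M')\le(1-\delta)^r+\ep/2<\ep,$ contradicting \eqref{sec}.

\medskip{\it Step 4. If $B\le\bar G$ and $M'$ is a $B$-subquotient of $M$ with $pM'=0,$ then $B$ acts on $M'$ with bounded length.}

By induction on the derived length, $[B,B]$ acts with bounded length. We pass to the factors of the filtration by the powers of its augmentation ideal. So we may assume that $B$ acts through an abelian group. Since $B$ is a $p$-group of bounded exponent, there is a bounded $a$ with $(x-1)^{a+1}M'=0$ for all $x\in B.$ We induct on $a,$ the case $a=0$ being trivial. Let $J$ be the ideal generated by all $(x-1)^a,$ and let $s=(m+1)r.$ If $J^sM'=0,$ then induction applies to each $J^iM'/J^{i+1}M'$ and we are done.

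Otherwise there are $y_1,\dots,y_s\in B$ and $v\in M'$ with $\prod_i(y_i-1)^av\ne0.$ Let the variable $z_i$ act as $y_i-1.$ Every nonzero ideal of $\mathbb F_p[z_1,\dots,z_s]/(z_i^{a+1})$ contains $\prod z_i^a,$ so $v$ generates a free module over this ring. Hence the maximal ideal $I$ of $\mathbb F_p[z_1,\dots,z_s]/(z_i^2)$ is a subquotient of $M'$ for the group $B_1=\langle y_1,\dots,y_s\rangle.$

An element $x\in B_1$ acts on $I$ as $1+\ell(x)$ plus terms of higher degree, where $\ell$ is a homomorphism onto the group of linear forms. So for random $u\in I,$ the part of $\phi u$ of degree $m+1$ is a product of $m+1$ independent uniform linear forms. Split the variables into $r$ blocks of size $m+1.$ The coefficient in $\phi u$ of the product of the variables of one block is the permanent of a uniform square matrix of size $m+1,$ and these $r$ matrices are independent. The permanent is a nonzero multilinear form in the rows, so it is nonzero with probability at least $\delta.$ Thus $Q_m(B_1,I)<\ep,$ contradicting \eqref{sec}.

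\medskip To finish, apply Step 4 to $p^iM/p^{i+1}M$ for $i<t.$ It shows that $G_0=C_G(p^tM),$ which has bounded index, acts on $M$ with bounded length. Hence both $V$ and $G_0/[V,V]$ are nilpotent of bounded class. By P.~Hall's criterion \cite{ha}, the class of $G_0$ is bounded in terms of these two classes.
\end{proof}

\begin{coro}\label{module}
Let $G$ act on a finite abelian group $U.$ If $P_m(G)\ge\ep$ and $Q_m(G,U)\ge\ep,$ then a normal subgroup of bounded index in $G$ acts on $U$ with bounded length.
\end{coro}
\begin{proof}
Choose $z_0,\dots,z_{2m}$ at random in $U\rtimes G.$ With probability at least $\ep,$ the images of $z_0,\dots,z_m$ in $G$ have trivial commutator. For fixed such images, $[z_0,\dots,z_m]$ is an additive function of the $U$-components, so it is uniform on a subgroup $U_1\le U.$ The remaining $m$ commutators apply $\pm\phi$ to it, and $|\phi U_1|\le|\phi U|.$ Hence $P_{2m}(U\rtimes G)\ge\ep^2.$

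By Proposition \ref{group}, $U\rtimes G$ has a normal subgroup $D$ of bounded index and bounded class $c.$ Since $[U,D]\le D,$ the group $D\cap G$ acts on $U$ with length at most $c+1.$
\end{proof}

\section{Objects of small dimension}
Let $\cC$ be a braided category with braiding $c.$ Objects $X,Y$ {\it centralize} each other if $c_{Y,X}c_{X,Y}=\Id.$ The centralizer of a subcategory $\cK$ is denoted by $\cK'.$ A subcategory is {\it Tannakian} if it is $\Rep G$ with its usual braiding. We use the following results of Deligne, of M\"uger \cite{mu}, and of Drinfeld, Gelaki, Nikshych and Ostrik. All of them can be found in \cite[\S\S2--5]{dgno}.

\medskip\noindent(B1) $|\cK||\cK'|=|\cC||\cK\cap\cC'|.$ In particular $\cK'$ has index at most $|\cK|.$ A simple $Z$ lies in $\cC'$ if and only if $s_{XZ}=d_Xd_Z$ for all simple $X\in\cC.$

\medskip\noindent(B2) For simple $X$ and $Y,$ the object $X\ot X^*$ centralizes $Y$ if and only if $c_{Y,X}c_{X,Y}$ is a scalar. Hence $\cK_{ad}$ centralizes $\cL$ if and only if $\cK$ centralizes $\cL_{ad}.$

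\medskip\noindent(B3) A symmetric category has a largest Tannakian subcategory, and its index is at most $2.$

\medskip\noindent(B4) If $\Rep G\subseteq\cC$ is Tannakian, then $\cC=\cL^G$ for a graded fusion category $\cL=\bigoplus_{g\in G}\cL_g$ with $x(\cL_g)=\cL_{xgx^{-1}}.$ The component $\cL_1$ is braided, $G$ acts on it by braided functors, and $(\Rep G)'=\cL_1^G.$ The map $\cK\mapsto\cK^G$ is a bijection from the $G$-stable subcategories of $\cL_1$ to the subcategories of $\cL_1^G$ containing $\Rep G.$ It preserves indices, centralizers and the property of being Tannakian.

\medskip Suppose that $\cC'$ is $\Vect$ or $\sVec.$ In the second case tensoring with the odd object changes the sign of the twist, so it fixes no simple object. Thus in both cases, for simple $X,$
\begin{equation}\label{odd}\text{$\one$ is the only constituent of $X\ot X^*$ which lies in $\cC'.$}\end{equation}

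\begin{definition}\label{as}
A braided category $\cS$ is {\bf almost simple} if $\cS'$ is $\Vect$ or $\sVec,$ contains all invertible objects of $\cS,$ and is a maximal proper subcategory of $\cS.$
\end{definition}

The next proof uses two known ideas. The first is the surjectivity of the Drinfeld map of a factorizable Hopf algebra, in categorical form. The second is the rigidity of separable structures \cite{st,eno}; see \cite{agp} for explicit counts of separable algebras.

\begin{theorem}\label{small}
In an almost simple category $\cS,$ the number of simple objects of dimension at most $C$ is bounded in terms of $C$ alone.
\end{theorem}
\begin{proof}
We may assume that there is a simple $W\notin\cS'$ with $d_W\le C.$ Fix one. Let $Y$ be any simple object with $d_Y\le C,$ and let $E$ be the algebra $Y\ot Y^*.$ We show first that $E$ is a summand of an object of bounded dimension which does not depend on $Y.$

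A morphism $h:X\ot Y\to X'\ot Y$ corresponds by duality to a morphism $X\to X'\ot E.$ Let $K(h)\subseteq E$ be the smallest subobject such that the latter factors through $X'\ot K(h).$ Equivalently, $K(h)$ is the image of the associated morphism $X'^*\ot X\to E.$ Since $h$ is recovered by letting $E$ act on $Y,$ we have
\begin{equation}\label{rules}\begin{gathered}
K(h+h')\subseteq K(h)+K(h'),\qquad K(h'h)\subseteq K(h')K(h),\\
K(g\ot\Id_Y)\subseteq\one,\qquad K(\Id\ot h)\subseteq K(h).
\end{gathered}\end{equation}
In particular, a partial trace over a leftmost tensor factor does not enlarge $K.$

Put $h_X=c_{Y,X}c_{X,Y}$ and $K_X=K(h_X).$ The hexagon axioms and the braid relation give
$$h_{X\ot X'}=(\Id_X\ot h_{X'})(c_{X',X}\ot\Id_Y)(\Id_{X'}\ot h_X)(c_{X',X}^{-1}\ot\Id_Y).$$
So $K_{X\ot X'}\subseteq K_{X'}K_X.$ By naturality, $K_X\subseteq K_{X'}$ when $X$ is a summand of $X'.$ Also $K_X=\one$ for simple $X\in\cS'.$ By maximality of $\cS',$ every simple object is a summand of a tensor power of $W$ tensored with an object of $\cS'.$ Hence all $K_X$ lie in the unital subalgebra $E_0$ generated by $K_W.$

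We claim that $E_0=E.$ Let $V=Y^*\ot Y,$ and let $h\in\End(V)$ be the sum over simple $X$ of $d_X$ times the partial trace over $X$ of
$$c_{V,X}c_{X,V}=(c_{Y^*,X}\ot\Id_Y)(\Id_{Y^*}\ot h_X)(c_{X,Y^*}\ot\Id_Y).$$
By \eqref{rules}, $K(h)\subseteq E_0.$ On a simple summand $Z$ of $V,$ the morphism $h$ is the scalar $\sum_Xd_Xs_{XZ}/d_Z=\mu_Z(R_\cS).$ By (B1) this is $|\cS|$ for $Z\in\cS'$ and $0$ otherwise. So by \eqref{odd}, $h$ is a nonzero multiple of the composite $Y^*\ot Y\to\one\to Y^*\ot Y$ of evaluation and coevaluation. By the duality axioms, the associated morphism $Y^{**}\ot Y^*\to Y\ot Y^*$ is an isomorphism. Thus $K(h)=E,$ which proves the claim.

The object $E$ has length at most $n=\lfloor C^2\rfloor.$ So the increasing chain $(\one+K_W)^j$ has stabilized by $j=n.$ As $K_W$ is a quotient of $W^*\ot W,$ we conclude that $E$ is a summand of $(\one\oplus W^*\ot W)^{\ot n}.$ Therefore the number of possible objects $E$ is bounded in terms of $C.$

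Next fix the object $E.$ Its associative multiplications form a variety defined by quadratic equations in $\Hom(E\ot E,E),$ a space of dimension at most $C^6.$ By B\'ezout's theorem this variety has at most $2^{C^6}$ irreducible components. The algebra $Y\ot Y^*$ is separable, because evaluation splits. So its Hochschild complex $\Hom(E^{\ot j},E)$ is exact in degree $2.$ This says that the tangent space of the variety at this multiplication equals the tangent space of its $\Aut(E)$-orbit. Hence the orbit is open, and its closure is an irreducible component. Different orbits give different components. So the number of isomorphism classes of algebras $Y\ot Y^*$ is bounded in terms of $C.$

Finally, every left module over $Y\ot Y^*$ has the form $Y\ot Z$ \cite[\S7.8]{egno}. If $Y_1\ot Y_1^*\cong Y\ot Y^*$ as algebras, then $Y_1\cong Y\ot Z$ and $d_{Y_1}=d_Y,$ so $Z$ is invertible. There are at most two such $Y_1.$
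\end{proof}

\begin{coro}\label{simple}
If $\cS$ is almost simple and $P_m(\cS)\ge\ep,$ then $|\cS|$ is bounded.
\end{coro}
\begin{proof}
By Theorem \ref{small}, $\sum_{d_Y\le C}d_Y^2\le w(C)$ for a function $w\ge1$ independent of $\cS.$ Since $[X\ot X^*:Y]=[Y\ot X:X]\le d_Y,$ we have
$$\Prob(d_{X_{j+1}}\le C\mid X_j=X)\le w(C)/d_X^2.$$
Define bounded numbers by $C_m=1$ and $C_j^2=(m+1)w(C_{j+1})/\ep.$ Then
$$\Prob(d_{X_{j+1}}\le C_{j+1})\le\Prob(d_{X_j}\le C_j)+\frac{\ep}{m+1}.$$
Since $\Prob(d_{X_m}\le1)\ge\ep,$ it follows that
$$\frac{\ep}{m+1}\le\Prob(d_{X_0}\le C_0)\le\frac{w(C_0)}{|\cS|}.$$
This bounds $|\cS|.$
\end{proof}

We apply this to the {\it cores} of braided categories, introduced in \cite{dgno}.

\begin{proposition}\label{core}
Let a finite group $G$ act by braided functors on a braided category $\cB$ which has no nontrivial $G$-stable Tannakian subcategory. Put $\cQ=\cB^{(\infty)},$ and let $\cN$ be its centralizer in $\cB.$ Then:

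\smallskip\noindent{\rm(i)} $\cN$ is nilpotent of class at most $3.$

\smallskip\noindent{\rm(ii)} If $P_m(\cB)\ge\ep,$ then $|\cQ|$ is bounded.
\end{proposition}
\begin{proof}
By (B3), every $G$-stable symmetric subcategory of $\cB$ is $\Vect$ or $\sVec.$ This applies in particular to $\cF=\cQ\cap\cN.$

\medskip (i) We have $\cN^{(\infty)}\subseteq\cF$ and $\cF_{ad}=\Vect,$ so $\cN$ is nilpotent. Let $l$ be its class. By (B2), $\cN^{(i)}$ centralizes $\cN^{(l-i)}$ for all $i.$ So $\cN^{(\lceil l/2\rceil)}$ is symmetric and $G$-stable, and its adjoint subcategory is trivial. Thus $l\le\lceil l/2\rceil+1,$ that is, $l\le3.$

\medskip (ii) Invertible objects centralize $\cQ_{ad}=\cQ$ by (B2). So $\cF$ contains all invertible objects of $\cQ.$ Let $\cS_1,\dots,\cS_n$ be the minimal ones among the subcategories of $\cQ$ which properly contain $\cF.$

If two subcategories of $\cQ$ meet inside $\cF,$ and $X,Y$ are simple objects taken one from each, then $X\ot Y$ is simple. Indeed, by \eqref{odd},
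\begin{equation}\label{prod}\dim\End(X\ot Y)=\dim\Hom(X^*\ot X,Y\ot Y^*)=1.\end{equation}
By (B2) it follows that $(\cS_i)_{ad}$ centralizes $\cS_j$ for $i\ne j.$ Now $\cS_i$ has a non-invertible simple object, so $(\cS_i)_{ad}\not\subseteq\cF$ by \eqref{odd}. Hence $(\cS_i)_{ad}$ and $\cF$ generate $\cS_i,$ and $\cS_i$ centralizes $\cS_j.$

Those $\cS_i$ which are symmetric therefore generate a $G$-stable symmetric subcategory. Such a subcategory has no non-invertible simple objects, so no $\cS_i$ is symmetric. By minimality $\cS_i\cap\cS_i'=\cF,$ so $\cS_i$ is almost simple. By Proposition \ref{mono} and Corollary \ref{simple}, $|\cS_i|$ is bounded.

The centralizer in $\cQ$ of the subcategory generated by the $\cS_i$ contains none of them, so it equals $\cF.$ By (B1) the $\cS_i$ generate $\cQ.$ Thus the tensor product is a dominant tensor functor
$$\Pi:\cS_1\boxtimes\cdots\boxtimes\cS_n\longrightarrow\cQ,$$
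and it remains to bound $n.$

Each $\cS_i$ meets the subcategory generated by the others inside $\cS_i\cap\cS_i'=\cF.$ So $\Pi$ sends simple objects to simple objects by \eqref{prod}, and $Y_1\ot\cdots\ot Y_n=\one$ forces every $Y_i$ to lie in $\cF.$ Together with \eqref{reg}, this shows that the walk of $\cQ$ is the image under $\Pi$ of $n$ independent walks. A non-invertible simple object has $d_X^2\ge2.$ So the walk of $\cS_i$ starts outside $\cF$ with probability at least $\frac12.$ By \eqref{odd} it moves from $X\notin\cF$ into $\cF$ with probability $1/d_X^2\le\frac12.$ Hence $\ep\le P_m(\cQ)\le(1-\delta)^n,$ and $n<r.$
\end{proof}

\section{Virtually nilpotent Hopf algebras}
\begin{definition}
A braided category is {\bf $n$-virtually nilpotent} if it has a subcategory of index at most $n$ of the form $\cM^\Gamma,$ where $\cM$ is a braided category which is nilpotent of class at most $n,$ and $\Gamma$ is a group of order at most $n$ acting by braided functors. A semisimple quasitriangular Hopf algebra $H$ is $n$-virtually nilpotent if $\Rep H$ is.
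\end{definition}

The model is a group $G$ with a nilpotent normal subgroup $G_0,$ for which $\Rep G=(\Rep G_0)^{G/G_0}.$

\begin{theorem}\label{cat}
If $\cC$ is a pseudo-unitary braided fusion category with $P_m(\cC)\ge\ep,$ then $\cC$ is $n$-virtually nilpotent for some $n$ depending only on $m$ and $\ep.$
\end{theorem}
\begin{proof}
Let $\Rep G$ be a maximal Tannakian subcategory of $\cC,$ and write $(\Rep G)'=\cB^G$ as in (B4). By maximality, $\cB$ has no nontrivial $G$-stable Tannakian subcategory. By Proposition \ref{mono}, $P_m(G)\ge\ep$ and $P_m(\cB)\ge\ep.$ Let $\cQ$ and $\cN$ be as in Proposition \ref{core}. Thus $|\cQ|$ is bounded and $\cN^{(3)}=\Vect.$

For $i=0,1,2$ let $U_i$ be the universal grading group of $\cN^{(i)}.$ It is abelian, and $(\cN^{(i)})^G$ is a subcategory of $\cC.$ So $Q_m(G,U_i)\ge\ep$ by Proposition \ref{mono} and Lemma \ref{degree}. By Ocneanu rigidity \cite[\S2]{eno}, there are finitely many fusion categories of bounded Frobenius--Perron dimension, and each has finitely many tensor autoequivalences up to isomorphism. Combining this with Proposition \ref{group} and Corollary \ref{module}, we obtain a bounded $l$ and a normal subgroup $G_0$ of bounded index in $G$ such that:
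\begin{enumerate}
\item $G_0$ is nilpotent of class at most $l;$
\item $G_0$ acts on each $U_i$ with length at most $l;$
\item each element of $G_0$ acts on $\cQ$ by a tensor functor isomorphic to the identity.
\end{enumerate}

Put $\Gamma=G/G_0.$ Apply (B4) to $\Rep\Gamma\subseteq\Rep G,$ and write $(\Rep\Gamma)'=\cC_1^\Gamma.$ This subcategory has index at most $|\Gamma|$ in $\cC,$ and it contains $\cB^G=(\cB^{G_0})^\Gamma.$ So $\cC_1$ has the $\Gamma$-stable subcategories
$$\Rep G_0\subseteq\cQ^{G_0}\subseteq\cB^{G_0},$$
and $\cB^{G_0}$ is the centralizer of $\Rep G_0$ in $\cC_1.$

Since $\cQ=\cQ_{ad},$ the identity functor of $\cQ$ has no nontrivial tensor automorphisms. So the isomorphisms in (3) are unique, and hence compatible with multiplication in $G_0.$ The action of $G_0$ on $\cQ$ is therefore trivial, and $\cQ^{G_0}\simeq\cQ\boxtimes\Rep G_0.$ By (1), the first factor is $\widetilde\cQ=(\cQ^{G_0})^{(\infty)}.$ Thus $\widetilde\cQ$ is $\Gamma$-stable, and the forgetful functor maps it equivalently onto $\cQ.$

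Let $\cM$ be the centralizer of $\widetilde\cQ$ in $\cC_1.$ It is $\Gamma$-stable, and by (B1) the index of $\cM^\Gamma$ in $\cC$ is at most $|\Gamma||\cQ|.$ We show that $\cM$ is nilpotent of class at most $5l.$

The category $\cM$ contains $\Rep G_0,$ and the centralizer of $\Rep G_0$ in $\cM$ is $\cM\cap\cB^{G_0}.$ This equals $\cN^{G_0},$ because the forgetful functor $\cB^{G_0}\to\cB$ is braided and faithful. So by (B4), $\cM=\cL^{G_0}$ with $\cL=\bigoplus_{g\in G_0}\cL_g$ and $\cL_1^{G_0}=\cN^{G_0}.$ A simple $X\in\cM$ is supported on one conjugacy class of $G_0,$ and $X\ot X^*$ is supported on the elements $g_1g_2^{-1}$ with $g_1,g_2$ in this class. If the class lies in some term of the lower central series of $G_0,$ then these elements lie in the next term. By (1),
$$\cM^{(l)}\subseteq\cN^{G_0}.$$
Likewise, a simple $X\in(\cN^{(i)})^{G_0}$ is supported on one $G_0$-orbit in $U_i,$ and $X\ot X^*$ is supported on the elements $(x-1)u$ with $x\in G_0$ and $u$ in this orbit. By (2),
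$$\big((\cN^{(i)})^{G_0}\big)^{(l)}\subseteq(\cN^{(i+1)})^{G_0}\qquad(i=0,1,2).$$
Hence $\cM^{(4l)}\subseteq\Rep G_0,$ and $\cM^{(5l)}=\Vect$ by (1).
\end{proof}

The subcategories of $\Rep H$ are the categories $\Rep(H/\!/N)$ with $N$ a normal left coideal subalgebra, and the index of $\Rep(H/\!/N)$ is $\dim N.$ So Theorem \ref{cat} and \eqref{same} give our main result.

\begin{theorem}\label{main}
Let $H$ be a semisimple quasitriangular Hopf algebra over $\mathbb C$ with $\Prob(\gamma_m=1)\ge\ep.$ Then $H$ has a normal left coideal subalgebra $N$ such that $\Rep(H/\!/N)\simeq\cM^\Gamma,$ where $\cM$ is a nilpotent braided fusion category and $\Gamma$ is a finite group acting on it. The dimension of $N,$ the order of $\Gamma$ and the nilpotency class of $\cM$ are bounded in terms of $m$ and $\ep.$
\end{theorem}

The converse holds in a strong form, from every starting point of the walk.

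\begin{proposition}\label{converse}
Let $\cC$ be $n$-virtually nilpotent, and put $\kappa=n^{-n-2}.$ Then $\Prob(X_{n+2}=\one\mid X_0=X)\ge\kappa$ for every simple $X.$ Consequently
$$1-P_j(\cC)\le(1-\kappa)^{\lfloor j/(n+2)\rfloor}\quad\text{for all }j,$$
and every eigenvalue $a\ne1$ of the commutator matrix satisfies $|a|^{n+2}\le1-\kappa.$
\end{proposition}
\begin{proof}
Let $\cD=\cM^\Gamma$ be as in the definition. Regard the simple objects as an orthonormal basis of the Grothendieck ring. Multiplication by $R_\cD/|\cD|$ is an orthogonal projection, and it dominates the projection given by $R_\cC/|\cC|.$ Comparing diagonal entries gives $[R_\cD X:X]/|\cD|\ge d_X^2/|\cC|.$ Hence
$$\Prob(X_1\in\cD\mid X_0=X)=\frac{[R_\cD X:X]}{d_X^2}\ge\frac{|\cD|}{|\cC|}\ge\frac1n.$$

Next let $X\in(\cM^{(i)})^\Gamma$ be simple. Its image $FX$ in $\cM$ is a multiple of an orbit sum $Y_1\oplus\dots\oplus Y_t$ with $t\le n.$ The terms $Y_j\ot Y_j^*$ lie in $\cM^{(i+1)},$ and they make up a fraction $1/t$ of the dimension of $F(X\ot X^*).$ Since $\cM^{(i+1)}$ is $\Gamma$-stable, the walk moves from $X$ into $(\cM^{(i+1)})^\Gamma$ with probability at least $1/n.$ Finally $(\cM^{(n)})^\Gamma=\Rep\Gamma,$ and from $X\in\Rep\Gamma$ the walk moves to $\one$ with probability $1/d_X^2\ge1/n.$ This proves the first claim.

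Now delete the row and column of the absorbing state $\one$ from the transition matrix. The $(n+2)$-th power of the remaining matrix has all row sums at most $1-\kappa.$ This gives the other two claims.
\end{proof}

\begin{theorem}\label{zeroone}
For every nonempty family $\mathfrak H$ of semisimple quasitriangular Hopf algebras over $\mathbb C,$
$$\lim_{m\to\infty}\ \inf_{H\in\mathfrak H}\Prob(\gamma_m=1)\in\{0,1\}.$$
The limit is $1$ if and only if, for some $n,$ all members of $\mathfrak H$ are $n$-virtually nilpotent. In that case the convergence is exponential.
\end{theorem}
\begin{proof}
The infimum is non-decreasing in $m,$ so the limit exists. If it is not $0,$ then Theorem \ref{main} applies to all of $\mathfrak H$ with the same $m$ and $\ep,$ and it gives a common $n.$ If there is a common $n,$ then by Proposition \ref{converse} the infimum tends to $1$ exponentially.
\end{proof}

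The number $\langle\lambda,\gamma_m\rangle/\dim H=P_m(\Rep H)$ is defined for every semisimple $H.$ The zero--one law fails in that generality.

\begin{example}\label{half}
Let $q$ be a power of $4,$ let $L=SL_2(q),$ and let $G=(L\times L)\rtimes C_2$ with $C_2$ exchanging the factors. Let $K$ be a Sylow $2$-subgroup of $L\times1.$ It is elementary abelian of square order $q,$ so it has a non-degenerate $2$-cocycle. Let $E$ be the corresponding twisted group algebra, regarded as an algebra in $G$-graded vector spaces. By \cite{os}, the category of graded $E$-bimodules has a fiber functor. So it is $\Rep H_q$ for a semisimple Hopf algebra $H_q,$ which is the dual of a twist of $\mathbb CG.$

The simple objects supported on a double coset $KgK$ have squared dimensions adding up to $|KgK|.$ If $K\cap gKg^{-1}=1,$ there is only one of them, namely $V_g=E\ot g\ot E,$ and
$$V_g\ot_EV_g^*\cong\bigoplus_{x\in gKg^{-1}}E\ot x\ot E.$$
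Each of these $q$ summands has Frobenius--Perron dimension $q.$

Suppose that $g\notin L\times L.$ Then every such $x$ lies in $1\times L$ and centralizes $K.$ So $E\ot x\ot E$ is a sum of invertible bimodules, indexed by the characters of $K.$ The walk starting at $V_g$ thus reaches $\one$ in two steps.

Suppose that $g\in L\times L$ does not normalize $K.$ Such elements make up a fraction $q/(2q+2)$ of $G.$ Distinct Sylow $2$-subgroups of $L$ meet trivially, so no $x\ne1$ in $gKg^{-1}$ normalizes $K.$ The walk therefore stays among the objects of this kind with probability $1-1/q$ at each step. Hence for $m\ge2,$
$$\frac12\le P_m(\Rep H_q)\le1-\frac12\Big(1-\frac1q\Big)^{m+1}.$$
So $\inf_qP_m(\Rep H_q)=\frac12$ for every $m\ge2.$ The proof of Proposition \ref{converse} does not use a braiding. So the conclusion of Theorem \ref{main} also fails for this family, even if $\cM$ is not required to be braided.
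\end{example}

The probabilistic notions of \cite{cw} were set up for all $H$ with a commutative character algebra. Our proofs do not cover that intermediate case.

\medskip\noindent{\bf Question:} Does the zero--one law hold for semisimple Hopf algebras with a commutative character algebra?

\end{document}
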